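\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,palatino}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem*{ex}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}

\title[Action-angle coordinates on folded symplectic manifolds]{Action-angle coordinates on folded symplectic manifolds: An elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article we give a short proof of the action-angle theorem of Cardona and Miranda for integrable systems on folded symplectic manifolds. The difficulty caused by the fold is settled on a single disc transverse to the Liouville torus, where Rolle's theorem shows that the first integrals separate the points on each side of the critical set. One pullback formula for the joint flow then produces the angles and the actions together. The proof needs no normal form for the folded symplectic structure and no averaging, and it applies unchanged to folds of higher order.
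\end{abstract}

\maketitle

\section{Introduction}

This article concerns integrable systems for a closed $2$-form $\omega$ which degenerates along a hypersurface $Z$, the \emph{critical set}. The main case is that of \emph{folded symplectic forms}, modelled on $t\,dt\wedge dq+\sum_{i\geq2}dx_i\wedge dy_i$. Cardona and Miranda \cite[Section 5.3]{CM} proved that near a regular Liouville torus inside $Z$ such a form can be written as $\sum d\theta_i\wedge dp_i$, with angles $\theta_i$ and actions $p_i$. Their result is the folded counterpart of the Liouville--Mineur--Arnold theorem \cite{Arn} and of its versions for Poisson \cite{LMV} and $b$-symplectic \cite{KMS} manifolds.

Two things go wrong with the classical argument. First, the differentials of the first integrals are dependent along the torus, although their Hamiltonian vector fields are independent. The integrals therefore do not define a fibration, and the nearby orbits need not close up after one turn. For the same reason Zung's short approach to degenerate $2$-forms \cite{Zung} does not apply directly, since it starts from a full set of first integrals with independent differentials on the torus. Second, the actions are not coordinates on the space of tori, so the usual construction of a Lagrangian section has to be justified again.

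The proof in \cite{CM}, which is the only earlier one known to us, first puts the system in a local normal form, using Martinet's theorem \cite{M} and the Moser-type theorem of \cite{CGW}. It then trivializes the foliation and uniformizes the periods following \cite{LMV}, shows that the resulting torus action preserves $\omega$, and obtains the actions from an equivariant relative Poincar\'e lemma. The angles come from a folded Darboux--Carath\'eodory theorem, whose coordinates are finally propagated along the torus.

We solve both problems in one lemma about an arbitrary small disc transverse to the torus (Lemma \ref{lem:disc}). On this disc $n-1$ of the integrals and a defining function $t$ of $Z$ are coordinates. Rolle's theorem in the variable $t$ solves the first problem, and an integration in $t$ solves the second. The rest is the classical scheme, for which we credit Duistermaat \cite{D}: flow out of a transversal, continue the periods by the implicit function theorem, and integrate the period $1$-forms. Besides basic facts about flows, we use only Rolle's theorem, the inverse and implicit function theorems, and the Poincar\'e lemma on a convex set. The picture behind the lemma, a momentum map that folds the space of orbits, is known when a torus action is given in advance; see Hockensmith \cite{H}.

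\medskip
\textbf{Organization of this article:} Section 2 fixes the definitions and recalls the joint flow. Section 3 proves the action-angle theorem (Theorem \ref{thm:aa}). Section 4 discusses one-sided critical sets and singularities of higher order.

\section{Preliminaries}

\subsection{Folded symplectic forms and integrable systems}
All objects are smooth, and $\T^n=\R^n/\Z^n$. The definitions are those of \cite{CM}.

\begin{defi}\label{def:folded}
A closed $2$-form $\omega$ on $M^{2n}$ is \textbf{folded symplectic} if $\omega^n$ vanishes transversally, along a hypersurface $i:Z\hookrightarrow M$, and $i^*\omega$ has one-dimensional kernel everywhere. A function $f$ is \textbf{folded} if $df_z$ vanishes on $\ker\omega_z$ for all $z\in Z$.
\end{defi}

A \emph{Hamiltonian vector field} of $f$ is a smooth solution of $\iota_X\omega=-df$. A function which has one is clearly folded. The converse also holds, although we shall not need it. Indeed, by Martinet's theorem \cite{M} each point of $Z$ has a chart in which $\omega=t\,dt\wedge dq+\sum_{i\geq2} dx_i\wedge dy_i$, and for a folded function $\partial f/\partial t$ and $\partial f/\partial q$ are divisible by $t$.

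\begin{defi}
A \textbf{folded integrable system} is a map $F=(f_1,\dots,f_n)$ whose components have Hamiltonian vector fields $X_1,\dots,X_n$ which satisfy $\omega(X_j,X_k)=0$ and are independent on dense subsets of $M$ and of $Z$. A point is \textbf{regular} if the $X_j$ are independent there.
\end{defi}

\subsection{The joint flow}
We have $X_jf_k=\omega(X_j,X_k)=0$ and $\mathcal L_{X_j}\omega=-d\,df_j=0$. Hence $\iota_{[X_j,X_k]}\omega=-d(X_jf_k)=0$, and $[X_j,X_k]$ vanishes on $M\setminus Z$ and, by density, on $M$. For $s\in\R^n$ let $\varphi_s$ be the time-one flow of $\sum s_jX_j$. These maps form a local $\R^n$-action which preserves $F$, $\omega$ and the $X_j$. In particular, \emph{every orbit either lies in $Z$ or misses $Z$}.

The \emph{integral manifold} $\F_p$ of a regular point $p$ is its orbit. Suppose that it is compact. Then $s\mapsto\varphi_s(p)$ identifies $\F_p$ with $\R^n/\Lambda$, where the stabilizer $\Lambda$ of $p$ is discrete and cocompact. So $\Lambda$ is generated by a basis $\ell_1,\dots,\ell_n$ of $\R^n$.

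We do not assume that the $X_j$ are complete. Only times in a fixed bounded subset of $\R^n$ will be used. For such times, and for initial points close enough to the compact orbit $\F_p$, the flow is defined, satisfies $\varphi_{s+s'}=\varphi_s\circ\varphi_{s'}$, and stays in any prescribed neighborhood of $\F_p$.

For $p\in Z$, we say that $Z$ is \textbf{two-sided along $\F_p$} if it has a defining function $\tau$ on a neighborhood of $\F_p$. That is, $Z=\{\tau=0\}$ there and $d\tau\neq0$ on $Z$. This always holds when $M$ is orientable: divide $\omega^n$ by a volume form.

\section{Construction of action-angle coordinates}

In Subsections \ref{ss:disc} and \ref{ss:periods}, $p\in Z$ is a regular point, $\F_p$ is compact, and $\tau$ is a defining function of $Z$ near $\F_p$. We choose any $n$-dimensional disc $\Sigma$ through $p$ transverse to $\F_p$. We take it so small that the vectors $X_j(x)$ are a basis of a complement of $T_x\Sigma$ for every $x\in\Sigma$.

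\subsection{The integrable system on a transversal}\label{ss:disc}

\begin{lemma}\label{lem:disc}
After renumbering the $f_j$ and shrinking $\Sigma$, the following hold.
\begin{enumerate}
\item The functions $t=\tau|_\Sigma$ and $b_j=f_j|_\Sigma-f_j(p)$, $j=2,\dots,n$, are coordinates identifying $\Sigma$ with an open cube centered at $0$.
\item If two distinct points of $\Sigma$ have the same image under $F$, then $t$ is positive at one of them and negative at the other.
\item There is a map $g:\Sigma\to\R^n$ such that $\omega|_\Sigma=\sum_{j=1}^n dg_j\wedge df_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The vectors $X_j(p)$ are independent and tangent to $Z$, and $\ker i^*\omega$ is a line. Hence at least $n-1$ of the covectors $i^*df_j=-\iota_{X_j}i^*\omega$ are independent at $p$, say those with $j\geq2$. Then $d\tau,df_2,\dots,df_n$ are independent at $p$. They annihilate $T_p\F_p$, so they restrict to a basis of $T_p^*\Sigma$.

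(2) At $x\in\Sigma\setminus Z$ the form $\omega$ is nondegenerate, so $df_1,\dots,df_n$ are independent. Their common kernel is thus the span of the $X_j(x)$, which is a complement of $T_x\Sigma$. So $F|_\Sigma$ is a local diffeomorphism at $x$. In the coordinates of (1) this says that
\[
\partial f_1/\partial t\neq0\quad\text{whenever } t\neq0 .
\]
Two distinct points with the same image under $F$ differ only in the coordinate $t$. By Rolle's theorem, $\partial f_1/\partial t$ vanishes at an interior point of the segment joining them. At that point $t=0$, which proves the claim.

(3) By the Poincar\'e lemma, $\omega|_\Sigma=d\gamma$. Let $a(t,b)$ be the coefficient of $dt$ in $\gamma$. Subtracting the differential of $\int_0^t a(u,b)\,du$, we may assume that $\gamma=\sum_{j\geq2}g_j\,db_j$. Since $db_j=df_j$ on $\Sigma$, it remains to put $g_1=0$.
\end{proof}

\subsection{Topology of the nearby orbits}\label{ss:periods}
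The lemma forces the orbits near $\F_p$ to close up.

\begin{prop}\label{prop:periods}
On a neighborhood of $p$ in $\Sigma$ there are smooth $\R^n$-valued maps $\lambda_1,\dots,\lambda_n$ such that $\lambda_k(p)=\ell_k$ and $\varphi_{\lambda_k(x)}(x)=x$.
\end{prop}

\begin{proof}
The map $s\mapsto\varphi_s(p)$ sends $\ell_k$ to $p$, and its differential there is an isomorphism onto a complement of $T_p\Sigma$. The implicit function theorem gives a smooth $\lambda_k$ with $\lambda_k(p)=\ell_k$ and $x':=\varphi_{\lambda_k(x)}(x)\in\Sigma$. We have $F(x')=F(x)$. For $x$ close to $p$, the path $\varphi_{r\lambda_k(x)}(x)$, $0\leq r\leq1$, stays in the domain of $\tau$, and it either lies in $Z$ or misses $Z$. So $t(x)$ and $t(x')$ are both zero or have the same sign. By Lemma \ref{lem:disc}(2), $x'=x$.
\end{proof}

\subsection{The action-angle theorem and its proof}

\begin{theorem}\label{thm:aa}
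Let $F=(f_1,\dots,f_n)$ be a folded integrable system on $(M,\omega)$, and let $p\in Z$ be a regular point whose integral manifold $\F_p$ is compact. If $Z$ is two-sided along $\F_p$, in particular if $M$ is orientable, then there are an open neighborhood $U$ of $\F_p$, an open ball $B^n$ and a diffeomorphism
\[
(\theta_1,\dots,\theta_n,t,b_2,\dots,b_n):U\longrightarrow\T^n\times B^n
\]
such that $t$ is a defining function of $Z$ and
\[
\omega|_U=\sum_{k=1}^n d\theta_k\wedge dp_k .
\]
Here the $p_k$ are folded functions, and both the $p_k$ and the $f_k$ depend only on $(t,b_2,\dots,b_n)$.

If $Z$ is not two-sided along $\F_p$, no such coordinates exist on $M$, and the conclusion holds on the orientation double cover of $M$.
\end{theorem}

\begin{rem}
Two-sidedness is implicit in \cite{CM}, where a defining function of $Z$ is used throughout the proof. It is part of the conclusion, because $t$ is a defining function on $U$. So nothing is lost by stating it, and Section \ref{sec:hyp} shows that it cannot be omitted.
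\end{rem}

\begin{proof}
Assume first that $Z$ is two-sided along $\F_p$. Take $\Sigma$, $g$ and $\lambda_k=(\lambda_{k1},\dots,\lambda_{kn})$ as above. Let $B^n\subset\Sigma$ be a small ball centered at $p$ in the coordinates $(t,b_2,\dots,b_n)$, on which the $\lambda_k(x)$ form a basis of $\R^n$. For $x\in B^n$ and $\theta\in(-1,2)^n$ set
\[
\Phi(s,x)=\varphi_s(x),\qquad
\Psi(\theta,x)=\Phi\Big(g(x)+\sum_k\theta_k\lambda_k(x),\,x\Big).
\]

\emph{The coordinates.} The differential of $\Phi$ at $(s,x)$ is $d\varphi_s\circ d\Phi_{(0,x)}$, which is invertible by the choice of $\Sigma$. Since the $\lambda_k(x)$ form a basis, $\Psi$ is a local diffeomorphism too. By Proposition \ref{prop:periods}, $\Psi$ is $1$-periodic in each $\theta_k$, so it descends to $\T^n\times B^n$. It maps $\T^n\times\{p\}$ bijectively onto $\F_p$, because the $\ell_k$ generate $\Lambda$. A local diffeomorphism which is injective on a compact set is injective on a neighborhood of that set. Hence, after shrinking $B^n$, the map $\Psi$ is a diffeomorphism from $\T^n\times B^n$ onto an open neighborhood $U$ of $\F_p$.

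We use $\Psi^{-1}$ as coordinates on $U$. The flow preserves $F$ and $Z$, so $F(\Psi(\theta,x))=F(x)$ and $\Psi^{-1}(Z)=\{t=0\}$. Thus the $f_k$ depend only on $(t,b_2,\dots,b_n)$, and the coordinate $t$ defines $Z$.

\emph{The form.} Regarding the $f_j$ as functions of $x\in\Sigma$, we have
\begin{equation}\label{eq:pullback}
\Phi^*\omega=\omega|_\Sigma+\sum_j df_j\wedge ds_j=\sum_j df_j\wedge d(s_j-g_j).
\end{equation}
For the first equality, both sides have contraction $-df_j$ with $\partial/\partial s_j$, because $\Phi_*(\partial/\partial s_j)=X_j$. Both sides also restrict to $\omega|_\Sigma$ on each slice $\{s=\mathrm{const}\}$, because $\varphi_s^*\omega=\omega$. The second equality is Lemma \ref{lem:disc}(3).

Consider the $1$-forms $\eta_k=-\sum_j\lambda_{kj}\,df_j$ on $B^n$. Substituting $s_j-g_j=\sum_k\theta_k\lambda_{kj}$ in \eqref{eq:pullback} gives, on $(-1,2)^n\times B^n$,
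\[
\Psi^*\omega=d\Big(\sum_k\theta_k\eta_k\Big)=\sum_k d\theta_k\wedge\eta_k+\sum_k\theta_k\,d\eta_k .
\]
The left-hand side is $1$-periodic in $\theta_k$, while the right-hand side changes by $d\eta_k$ under $\theta_k\mapsto\theta_k+1$. Therefore $d\eta_k=0$, and $\eta_k=dp_k$ for some function $p_k$ on the ball $B^n$. This gives $\omega|_U=\sum d\theta_k\wedge dp_k$. Finally, $dp_k=\iota_{\partial/\partial\theta_k}\omega$ vanishes on $\ker\omega$, so $p_k$ is folded.

If $Z$ is not two-sided along $\F_p$, then by definition there is no function $t$ as in the statement. The system lifts to the orientation double cover, where the components of the preimage of $\F_p$ are compact integral manifolds of regular points. The case just proved applies to each of them.
\end{proof}

\section{About the hypotheses}\label{sec:hyp}

\subsection{One-sided critical sets}
The second case of Theorem \ref{thm:aa} does occur. One-sided folds, and the passage to the orientation cover, are discussed for toric manifolds in \cite{H}.

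\begin{ex}
Let $M$ be the open M\"obius band, the quotient of $\R^2$ by $(t,q)\mapsto(-t,q+1)$. The form $\omega=t\,dt\wedge dq$ and the function $f=t^2/2$ descend to $M$. They define a folded integrable system with Hamiltonian vector field $\partial/\partial q$, so every point is regular. The critical set is the core circle, an orbit of period $1$, and every other orbit has period $2$. No neighborhood of the core is orientable, so none is diffeomorphic to $\T^1\times B^1$. The return map of a transversal is $t\mapsto-t$, which is exactly the possibility left open by Lemma \ref{lem:disc}(2).
\end{ex}

\subsection{Singularities of higher order}
The introduction of \cite{CM} suggests studying more degenerate forms. The proof in Section 3 never uses that $\omega^n$ vanishes transversally, so it also establishes the following statement. Integrable systems and regular points are defined as before, in terms of smooth Hamiltonian vector fields.

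\begin{corollary}
Let $\omega$ be a closed $2$-form on $M^{2n}$ such that the zero set of $\omega^n$ is a hypersurface $i:Z\hookrightarrow M$. Let $p\in Z$ be a regular point of an integrable system. Suppose that $\ker i^*\omega$ is one-dimensional at $p$, that $\F_p$ is compact, and that $Z$ is two-sided along $\F_p$. Then there are action-angle coordinates near $\F_p$ as in Theorem \ref{thm:aa}, and $p_k$ has the smooth Hamiltonian vector field $-\partial/\partial\theta_k$.
\end{corollary}

This covers the forms modelled on $t^m\,dt\wedge dq+\sum_{i\geq2}dx_i\wedge dy_i$ for any $m\geq1$, and also forms for which $\omega^n$ vanishes to infinite order along $Z$.

\end{document}
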